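\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\p{{\mathbb P}}
\def\z{{\mathbb Z}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\w{\omega}
\def\eps{\varepsilon}
\def\indic{{\bf 1}}

\title[A short proof of aging for sub-ballistic RWRE]{A short proof of aging for one-dimensional random walks in random environment in the sub-ballistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
We give a short proof of the aging theorem of Enriquez, Sabot and Zindy for transient one-dimensional random walks in random environment with zero speed. No valley of the potential is constructed. An elementary inequality for the Green function shows that the displacement between times $t$ and $th$ is either bounded or macroscopic, and a renewal argument identifies the probability of the first case with the generalized Arcsine law. The proof covers every window $a(t)$ with $1\ll a(t)\ll t^\kappa$.}

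\bigskip

\section{Introduction}

Solomon \cite{solomon} discovered that a nearest-neighbour random walk in an i.i.d.\ environment on $\z$ can be transient and still have zero speed. Kesten, Kozlov and Spitzer \cite{kks} then showed that such a walk is at distance of order $t^\kappa$ at time $t$, for an exponent $\kappa\in(0,1)$, and that its hitting times have stable limits. The slowdown is caused by rare traps, each of which holds the particle for a time comparable to the age of the system.

This mechanism produces aging: the probability of finding the particle near the same place at times $t$ and $th$ converges to a non-trivial function of $h$. For Bouchaud's trap model \cite{bouchaud}, Ben Arous and \v Cern\'y \cite{bc} traced this function back to the Arcsine law for stable subordinators. For the recurrent walk of Sinai \cite{sinai}, aging holds on a different time scale \cite{dgz}. In the sub-ballistic regime it was proved by Enriquez, Sabot and Zindy \cite{esz}, and their theorem is the subject of this paper.

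The proof in \cite{esz} works with valleys of the potential whose depth grows with $t$. It controls their widths, shapes and separation, the backtracking of the walk, and the time spent between them. It takes the Laplace transform of the crossing time of a valley from two companion papers \cite{esz-limit,esz-const}, and it extends Dynkin's renewal theorem to the resulting triangular array. Andreoletti and Devulder \cite{ad} follow the same plan for a diffusion in a drifted Brownian potential, and Berger and Salvi \cite{bs} point to it as the way to obtain aging among biased conductances.

We replace all of this by two observations. First, in any transient Markov chain, the probability of going from $y$ to $x$ in a given number of steps is at most $G_x/G_y$, where $G$ is the diagonal of the Green function. It follows that at time $t$ the walk stands on a site where $G$ is of order $t$. Two such sites are either at bounded distance or at distance of order $t^\kappa$. Aging is thus reduced to a question about the scaling limit of the walk. Second, the edges that are crossed only once cut the trajectory into i.i.d.\ pieces that do not depend on $t$, and a telescoping sum gives the Laplace transform of their duration. The only asymptotic estimate on the environment that we import is Kesten's theorem on the tail of a perpetuity. In particular we use no result of \cite{esz,esz-limit,esz-const}, nor the limit theorem of \cite{kks}.

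Several ingredients have earlier sources. The branching description of edge crossings is that of \cite{kks}. Dolgopyat and Goldsheid \cite{dg} describe traps as clusters of sites where $G$ is large, and our estimate \eqref{e:pair} is a version of one of their lemmas, without their ellipticity assumption. The telescoping treatment of a regeneration cycle is in the spirit of the cluster index of Mikosch and Wintenberger \cite{mw}. Basrak and Kevei \cite{bk} already derived the limit laws of \cite{kks} from the tail of the stationary branching process. The inequality for $G_x/G_y$ is elementary potential theory; it takes the place of the comparison with the reversible measure of a valley made in \cite{esz}. What we contribute is its use to remove the valleys from the problem, and the resulting short proof.

\section{Notation and main results}

The environment $\w=(\w_x,\ x\in\z)$ is an i.i.d.\ sequence with values in $(0,1)$, with law $P$ and expectation $E$. Under $P^x_\w$, the Markov chain $(X_n,\ n\ge0)$ starts at $x$ and jumps from $y$ to $y+1$ with probability $\w_y$, and to $y-1$ otherwise. We write $P_\w:=P_\w^0$, and $\p$ for the annealed law $E[P_\w(\cdot)]$, with expectation $\E$. For real $t\ge 0$ we set $X_t:=X_{\lfloor t\rfloor}$. Finally, $\rho_x:=(1-\w_x)/\w_x$.

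\begin{theorem}\label{t:aging}
Assume that
\begin{itemize}
\item[{\it (a)}] $E[\rho_0^\kappa]=1$ and $E[\rho_0^\kappa\log^+\rho_0]<\infty$ for some $0<\kappa<1$,
\item[{\it (b)}] the law of $\log\rho_0$ is non-lattice.
\end{itemize}
Let $a(t)\to\infty$ with $a(t)=o(t^\kappa)$. Then, for every $h>1$,
$$
\lim_{t\to\infty}\p\big(|X_{th}-X_t|\le a(t)\big)
=\frac{\sin(\kappa\pi)}{\pi}\int_0^{1/h}y^{\kappa-1}(1-y)^{-\kappa}\d y .
$$
\end{theorem}

\begin{remark}
Theorem 1 of \cite{esz} is the case $a(t)=\eta\log t$, with $\eta>0$ arbitrary. The extension to general windows is announced without proof in Remark 1 of that paper.
\end{remark}

Assumptions (a) and (b) are in force from now on. The main step is a localization result, stated in terms of
$$
G_x:=\sum_{n\ge0}P^x_\w(X_n=x),\qquad x\in\z .
$$

\begin{theorem}\label{t:loc}
We have
$$
\lim_{\eps\to0}\ \limsup_{t\to\infty}\ \p\big(G_{X_t}\le\eps t\big)=0 .
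$$
\end{theorem}

As a by-product, the quenched law of $X_t$ is concentrated on a bounded number of sites.

\begin{corollary}\label{c:loc}
For every $\delta>0$ there is an integer $n_\delta$ such that, for all large $t$, the following holds with $P$-probability at least $1-\delta$: some set $D_t(\w)$ of at most $n_\delta$ sites satisfies $P_\w(X_t\in D_t(\w))\ge1-\delta$.
\end{corollary}

The paper \cite{esz} also contains a second theorem, which describes the quenched law of the last visited valley. We neither use nor reprove it.

Let the potential $V$ be given by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$, and put
$$
R_x:=\sum_{y\ge x}\ee^{V(y)-V(x)}=1+\rho_{x+1}R_{x+1},
\qquad \alpha:=\frac\kappa2,\qquad q:=E[\rho_0^\alpha].
$$
Since $\rho_0$ is not constant, Jensen's inequality gives $q<1$. We have $E[\ee^{\alpha V(k)}]=q^k$ for $k\ge0$, and we shall often use that $s\mapsto s^\alpha$ is concave and subadditive. For instance $E[R_0^\alpha]\le1/(1-q)$, so that $R_x<\infty$ a.s. The letter $C$ denotes finite constants that depend only on the law of $\w_0$.

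Apart from textbook facts on Markov chains and weak convergence, we rely on three classical results.

\smallskip
\noindent{\it Transience} (\cite{solomon}; \cite[Section 2.1]{zeitouni}). As $E[\log\rho_0]<0$, the walk tends to $+\infty$ a.s., and the gambler's ruin formula gives
\begin{equation}\label{e:ruin}
P_\w^{x+1}(X\hbox{ never visits }x)=1/R_x .
\end{equation}

\noindent{\it Kesten's theorem} (\cite[Theorem 5]{kesten}; \cite[Theorem 4.1]{goldie}). Under (a) and (b), there is $C_K\in(0,\infty)$ such that
\begin{equation}\label{e:kesten}
P(R_0>u)\sim C_K\,u^{-\kappa},\qquad u\to\infty .
\end{equation}
In particular $P(R_0>u)\le Cu^{-\kappa}$ for all $u>0$.

\smallskip
\noindent{\it The Arcsine law} (\cite[Chapter 3]{bertoin}). Let $(\sigma_x,\ x\ge0)$ be a $\kappa$-stable subordinator, and let $L(s):=\inf\{x:\sigma_x>s\}$ be its inverse. Then $\sigma_{L(h)-}/h$ has the Beta$(\kappa,1-\kappa)$ distribution. For $h>1$, the events $\{L(h)=L(1)\}$ and $\{\sigma_{L(h)-}\le1\}$ coincide, so that
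\begin{equation}\label{e:arcsine}
\bP\big(L(h)=L(1)\big)=\frac{\sin(\kappa\pi)}{\pi}\int_0^{1/h}y^{\kappa-1}(1-y)^{-\kappa}\d y .
\end{equation}

\section{Preliminary estimates}

By the strong Markov property, the quenched expected number of visits to $x$ is at most $G_x$, whatever the starting point. This gives a bound on transition probabilities that is uniform in time.

\begin{lemma}\label{l:ratio}
For almost every $\w$, all $x,y\in\z$ and all $n\ge0$,
$$
P_\w^y(X_n=x)\le G_x/G_y .
$$
\end{lemma}

\begin{proof}
By the Markov property at time $k$,
$$
G_y\,P^y_\w(X_n=x)=\sum_{k\ge0}P_\w^y(X_k=y,\,X_{k+n}=x)\le\sum_{k\ge0}P^y_\w(X_{k+n}=x)\le G_x. \qedhere
$$
\end{proof}

The next lemma says that sites with small $G$ hold the walk only briefly, and that sites with large $G$ form short, well separated clusters.

\begin{lemma}\label{l:green}
For all $u>0$ and $k\ge1$,
\begin{gather}
P(G_0>u)\le Cu^{-\kappa},\qquad E\big[G_0\indic_{\{G_0\le u\}}\big]\le Cu^{1-\kappa},\label{e:one}\\
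P(G_0>u,\ G_k>u)\le C\big(u^{-2\kappa}+q^ku^{-\kappa}\big).\label{e:pair}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:ruin}, the walk started at $x$ never returns there with probability $\w_x/R_x$. Hence
$$
G_x=R_x/\w_x=(1+\rho_x)R_x\ge R_{x-1}.
$$
Since $\rho_0$ is independent of $R_0$ and $E[(1+\rho_0)^\kappa]\le2$, the first bound in \eqref{e:one} follows from \eqref{e:kesten}. Integrating it over $(0,u)$ gives the second, because $\kappa<1$.

Now write $G_0=A+BR_{k-1}\le A+BG_k$, where
$$
A:=\w_0^{-1}\sum_{0\le j<k-1}\ee^{V(j)}\le G_0,\qquad B:=\w_0^{-1}\ee^{V(k-1)} .
$$
The pair $(A,B)$ depends only on $\w_0,\dots,\w_{k-1}$, so it is independent of $G_k$. If $G_0>u$, then $A>u/2$ or $2BG_k>u$. Therefore
\begin{align*}
P(G_0>u,\ G_k>u)&\le P(A>u/2)\,P(G_k>u)+P\big(\min(1,2B)\,G_k>u\big)\\
&\le Cu^{-2\kappa}+Cu^{-\kappa}E\big[\min(1,2B)^\kappa\big].
\end{align*}
The last expectation is at most $E[(2B)^\alpha]=2^\alpha E[(1+\rho_0)^\alpha]\,q^{k-1}\le Cq^k$.
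\end{proof}

\section{A renewal result}

In this section we identify the behaviour of the walk on the scale $t^\kappa$. The result is a two-time form of the theorem of \cite{kks}, and we prove it directly from \eqref{e:kesten}.

\begin{proposition}\label{p:macro}
There are a constant $m\in(0,\infty)$ and a $\kappa$-stable subordinator, with inverse $L$, such that for every $h>1$, under $\p$,
$$
t^{-\kappa}(X_t,X_{th})\longrightarrow m\,\big(L(1),L(h)\big)\qquad\hbox{in law, as }t\to\infty .
$$
Moreover,
\begin{equation}\label{e:tight}
\lim_{M\to\infty}\ \limsup_{t\to\infty}\ \p\Big(\max_{n\le t}|X_n|>Mt^\kappa\Big)=0 .
\end{equation}
\end{proposition}

\subsection{Edges crossed only once}

Given $\w$, let $\xi_{x,i}$ ($x\in\z$, $i\ge1$) be independent, with $P_\w(\xi_{x,i}=k)=(1-\w_x)^k\w_x$ for $k\ge0$. Their means are $\rho_x$. We construct the walk by letting its successive departures from $x$ consist of $\xi_{x,1}$ jumps to the left, one jump to the right, $\xi_{x,2}$ jumps to the left, one jump to the right, and so on. Under $\p$, the stacks $(\xi_{x,i})_{i\ge1}$ are i.i.d.\ in $x$.

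For $x\ge0$, let $U_x\ge1$ be the total number of jumps from $x$ to $x+1$. Since the walk tends to $+\infty$, it makes $U_x-1$ jumps from $x+1$ to $x$, and its last departure from each site is to the right. Thus
\begin{equation}\label{e:branch}
U_{x-1}=1+\xi_{x,1}+\dots+\xi_{x,U_x},\qquad x\ge1 .
\end{equation}
Each excursion to the left of $x+1$ comes back to $x+1$ without using the stacks at sites larger than $x$. So $U_x$ is a function of the stacks at $x+1,x+2,\dots$, and the function is the same for every $x$. Consequently $(U_x)_{x\ge 0}$ is stationary under $\p$, and the stack at $x$ is independent of $(U_y)_{y\ge x}$. By \eqref{e:branch}, for every $n$ the sequence $U_n,U_{n-1},\dots,U_0$ is a stationary Markov chain on $\{1,2,\dots\}$ with kernel
$$
Q(u,v):=\p(1+\xi_{0,1}+\dots+\xi_{0,u}=v)>0 .
$$
This chain is irreducible and has an invariant probability, namely the law $\mu$ of $U_0$. It is therefore positive recurrent.

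Let $(Z_j)_{j\ge0}$ be a chain with kernel $Q$, started from $u$ under $\bP_u$, and set
$$
\nu:=\inf\{j\ge1:Z_j=1\},\qquad S:=\sum_{0<j<\nu}(2Z_j-1),\qquad m:=\bE_1[\nu]<\infty .
$$
Let $z_0<z_1<\cdots$ be the sites $z\ge0$ with $U_z=1$, and let $T_k$ be the hitting time of $z_k+1$.

\begin{lemma}\label{l:iid}
Under $\p$, the $z_k$ are a.s.\ finite, and the pairs $(z_k-z_{k-1},\,T_k-T_{k-1})$, $k\ge1$, are i.i.d., with the law of $(\nu,1+S)$ under $\bP_1$.
\end{lemma}

\begin{proof}
The sequence $(U_x)_{x\ge0}$ is the time reversal of the stationary chain. It is thus a recurrent Markov chain with kernel $\mu(v)Q(v,u)/\mu(u)$, and its excursions from the state $1$ are i.i.d. The factors $\mu$ cancel along an excursion, so $(U_{z_k},U_{z_k-1},\dots,U_{z_{k-1}+1})$ has the law of $(Z_0,\dots,Z_{\nu-1})$ under $\bP_1$.

The edges $\{z_k,z_k+1\}$ are crossed only once. Hence the steps made between times $T_{k-1}$ and $T_k$ are exactly the crossings of the edges $\{x,x+1\}$ with $z_{k-1}<x\le z_k$. This gives $T_k-T_{k-1}=\sum_{z_{k-1}<x\le z_k}(2U_x-1)$.
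\end{proof}

\subsection{The duration of a cycle}

We begin with a law of large numbers for a large starting point. Put $Y:=R_0-1=\sum_{j\ge1}\ee^{V(j)}$.

\begin{lemma}\label{l:lln}
As $u\to\infty$, the law of $S/u$ under $\bP_u$ converges to that of $2Y$.
\end{lemma}

\begin{proof}
Realize $Z$ as a population with $u$ ancestors. Given $\w$, each individual of generation $j-1$ has an independent number of children distributed as $\xi_{j,1}$, and one immigrant joins each generation $j\ge1$. Write $Z_j=D_j+I_j$, where $D_j$ counts the descendants of the ancestors. Then $(I_j)_{j\ge1}$ is a chain with kernel $Q$ started from $1$, and $\nu$ is the first $j\ge1$ with $D_j=0$ and $I_j=1$. Since $D_j=0$ for $j\ge\nu$,
$$
S=2\sum_{j\ge1}D_j+\sum_{0<j<\nu}(2I_j-1).
$$
Given $\w$, the sum $\sum_{j\ge1}D_j$ consists of $u$ i.i.d.\ contributions, one for each ancestor, with mean $Y<\infty$. Divided by $u$, it converges in law to $Y$.

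It remains to show that the second sum is $o(u)$ in probability. Let $n:=\lceil(\log u)^2\rceil$. We have
$$
\bP_u(D_n\ge1)\le E\big[\min(1,u\ee^{V(n)})\big]\le u^\alpha q^n\longrightarrow0 .
$$
The $k$-th return time of $I$ to $1$ is a.s.\ equivalent to $mk$, so $I$ visits $1$ during $[n,2n]$ with probability tending to one. Hence $\bP_u(\nu\le2n)\to1$. Finally, the conditional mean of $I_j$ given $\w$ is $\sum_{i=1}^j\ee^{V(j)-V(i)}$. Subadditivity and Jensen's inequality then give
$$
\bE_u\Big[\Big(\sum_{j=1}^{2n}I_j\Big)^\alpha\Big]\le\sum_{j=1}^{2n}\sum_{i=1}^{j}q^{j-i}\le\frac{2n}{1-q}=o(u^\alpha). \qedhere
$$
\end{proof}

\begin{lemma}\label{l:laplace}
There is $c\in(0,\infty)$ such that $\bE_1[1-\ee^{-\lambda(1+S)}]\sim c\lambda^\kappa$ as $\lambda\downarrow0$.
\end{lemma}

\begin{proof}
When $Z_0=1$, we have the telescoping identity
$$
1-\ee^{-\lambda(1+S)}=\sum_{0\le j<\nu}\big(1-\ee^{-\lambda(2Z_j-1)}\big)\exp\Big(-\lambda\sum_{j<i<\nu}(2Z_i-1)\Big).
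$$
Set $f_\lambda(u):=(1-\ee^{-\lambda(2u-1)})\,\bE_u[\ee^{-\lambda S}]$. Apply the Markov property at time $j$, and recall that the mean occupation measure of a cycle is $m\mu$. We obtain
\begin{equation}\label{e:cycle}
\bE_1\big[1-\ee^{-\lambda(1+S)}\big]=\bE_1\Big[\sum_{0\le j<\nu}f_\lambda(Z_j)\Big]=m\,\E[f_\lambda(U_0)] .
\end{equation}

The tail of $U_0$ is easy to find. By \eqref{e:ruin}, $P_\w(U_0>u)=(1-1/R_0)^u$ for integers $u$, and this lies between $\ee^{-u/(R_0-1)}$ and $\ee^{-u/R_0}$. Since $E[\ee^{-u/R_0}]=\int_0^\infty P(R_0>u/s)\,\ee^{-s}\d s$, and likewise for $R_0-1$, dominated convergence and \eqref{e:kesten} give
$$
\p(U_0>u)\sim c_1u^{-\kappa},\qquad c_1:=\Gamma(1+\kappa)\,C_K .
$$
Hence the quantile function $g(v):=\min\{u\ge1:\p(U_0>u)\le v\}$ satisfies $g(v)\sim(c_1/v)^{1/\kappa}$ as $v\to0$, and $g(v)\le Cv^{-1/\kappa}$ on $(0,1)$. We have
$$
\lambda^{-\kappa}\,\E[f_\lambda(U_0)]=\lambda^{-\kappa}\int_0^1f_\lambda(g(v))\d v=\int_0^{\lambda^{-\kappa}}f_\lambda\big(g(\lambda^\kappa w)\big)\d w .
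$$
For fixed $w>0$, the product $\lambda g(\lambda^\kappa w)$ tends to $s:=(c_1/w)^{1/\kappa}$. By Lemma \ref{l:lln}, the last integrand therefore tends to $(1-\ee^{-2s})E[\ee^{-2sY}]>0$. Since $f_\lambda(u)\le\min(1,2\lambda u)$, it is bounded by $\min(1,Cw^{-1/\kappa})$, which is integrable on $(0,\infty)$ because $\kappa<1$. Dominated convergence and \eqref{e:cycle} conclude the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:macro}}

Let $\sigma$ be the subordinator with $\bE[\ee^{-\lambda\sigma_x}]=\ee^{-cx\lambda^\kappa}$. By Lemmas \ref{l:iid} and \ref{l:laplace}, for $x\ge0$ and $\lambda>0$,
$$
\E\big[\ee^{-\lambda(T_{\lfloor xt^\kappa\rfloor}-T_0)/t}\big]=\big(1-(c+o(1))\lambda^\kappa t^{-\kappa}\big)^{\lfloor xt^\kappa\rfloor}\longrightarrow\ee^{-cx\lambda^\kappa}.
$$
The increments of $(T_k)$ are i.i.d.\ and $T_0<\infty$, so the finite-dimensional laws of $(T_{\lfloor xt^\kappa\rfloor}/t)_{x\ge0}$ converge to those of $\sigma$. Let $N(t):=\min\{k\ge 0:T_k>t\}$. As $\sigma_x$ has no atom in $(0,\infty)$, we get, for $x,y\ge0$,
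\begin{align*}
\p\big(N(t)>xt^\kappa,\ N(th)>yt^\kappa\big)&=\p\big(T_{\lfloor xt^\kappa\rfloor}\le t,\ T_{\lfloor yt^\kappa\rfloor}\le th\big)\\
&\longrightarrow\bP(\sigma_x\le1,\ \sigma_y\le h)=\bP\big(L(1)>x,\ L(h)>y\big).
\end{align*}
Thus $t^{-\kappa}(N(t),N(th))$ converges in law to $(L(1),L(h))$. For $t\ge T_0$,
$$
z_{N(t)-1}<X_t\le\max_{n\le t}X_n\le z_{N(t)} .
$$
Almost surely $N(t)\to\infty$, $z_k/k\to m$ and $\inf_nX_n>-\infty$. Hence $X_t/N(t)$ and $\max_{n\le t}|X_n|/N(t)$ both tend to $m$ a.s., which proves the two assertions. \qed

\section{Proof of Theorem \ref{t:loc}: localization}

Fix $M\ge1$. For $t\ge1$ and $\eps>0$, set
$$
\Lambda:=\z\cap[-Mt^\kappa,Mt^\kappa],\qquad
\Phi(\eps):=\frac1t\sum_{x\in\Lambda}G_x\indic_{\{G_x\le\eps t\}} .
$$
Since $|\Lambda|\le3Mt^\kappa$, the estimate \eqref{e:one} gives $E[\Phi(\eps)]\le CM\eps^{1-\kappa}$.

Let $\theta>0$, and let $\zeta$ be the first time at which the walk visits a site $y$ with $G_y>\theta t$. If $\zeta>t$ and the walk stays in $\Lambda$ up to time $t$, then it makes at least $t$ visits to $\{x\in\Lambda:G_x\le\theta t\}$. By Markov's inequality,
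\begin{equation}\label{e:before}
P_\w\Big(\zeta>t,\ \max_{n\le t}|X_n|\le Mt^\kappa\Big)\le\Phi(\theta).
\end{equation}
On the other hand, the strong Markov property at $\zeta$ and Lemma \ref{l:ratio} give $P_\w(\zeta\le t,\ X_t=x)\le G_x/(\theta t)$ for every $x$. Summing over the sites $x\in\Lambda$ with $G_x\le\eps t$, we obtain
\begin{equation}\label{e:after}
P_\w\big(\zeta\le t,\ X_t\in\Lambda,\ G_{X_t}\le\eps t\big)\le\Phi(\eps)/\theta .
\end{equation}
Taking expectations in \eqref{e:before} and \eqref{e:after} yields
$$
\p\big(G_{X_t}\le\eps t\big)\le\p\Big(\max_{n\le t}|X_n|>Mt^\kappa\Big)+CM\Big(\theta^{1-\kappa}+\frac{\eps^{1-\kappa}}{\theta}\Big).
$$
Let $t\to\infty$, then $\eps\to0$, then $\theta\to0$, and finally $M\to\infty$. By \eqref{e:tight}, the right-hand side tends to $0$. \qed

\begin{proof}[Proof of Corollary \ref{c:loc}]
Take $D_t(\w):=\{x\in\Lambda:G_x>\eps t\}$. By Theorem \ref{t:loc} and \eqref{e:tight}, we can fix $M$ and $\eps$ so that $\p(X_t\notin D_t)\le\delta^2/2$ for all large $t$. By \eqref{e:one}, $E[|D_t|]\le CM\eps^{-\kappa}$. Now apply Markov's inequality to $P_\w(X_t\notin D_t)$ and to $|D_t|$.
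\end{proof}

\section{Proof of Theorem \ref{t:aging}}

Fix $h>1$ and let $\Delta_t:=|X_{th}-X_t|$. We first rule out displacements of intermediate size:
\begin{equation}\label{e:gap}
\lim_{K\to\infty,\ \delta\to0}\ \limsup_{t\to\infty}\ \p\big(K<\Delta_t<\delta t^\kappa\big)=0 .
\end{equation}
Let $\Lambda$ be as in the previous section, and let $\eps>0$. The probability in \eqref{e:gap} is at most
\begin{multline*}
\p(X_t\notin\Lambda)+\p(G_{X_t}\le\eps t)+\p(G_{X_{th}}\le\eps th)\\
+\sum_{x\in\Lambda}\ \sum_{K<|k|<\delta t^\kappa}P\big(G_x>\eps t,\ G_{x+k}>\eps t\big).
\end{multline*}
By \eqref{e:tight} and Theorem \ref{t:loc}, the upper limits of the first three terms are as small as we wish if $M$ is large and $\eps$ is small. By \eqref{e:pair} and stationarity, the double sum is at most $CM(\delta\eps^{-2\kappa}+q^K\eps^{-\kappa})$. For fixed $M$ and $\eps$, this tends to $0$ as $\delta\to0$ and $K\to\infty$, which proves \eqref{e:gap}.

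By Proposition \ref{p:macro}, $\Delta_t/t^\kappa$ converges in law to $\Delta:=m(L(h)-L(1))$. For fixed $K$ and $\delta$, we have $K\le a(t)\le\delta t^\kappa$ for all large $t$. Therefore
\begin{align*}
\limsup_{t\to\infty}\p(\Delta_t\le a(t))&\le\bP(\Delta\le\delta),\\
\liminf_{t\to\infty}\p(\Delta_t\le a(t))&\ge\bP(\Delta<\delta)-\limsup_{t\to\infty}\p\big(K<\Delta_t<\delta t^\kappa\big).
\end{align*}
As $\delta\to0$ and $K\to\infty$, both right-hand sides tend to $\bP(\Delta=0)$, by \eqref{e:gap}. This probability is given by \eqref{e:arcsine}, and Theorem \ref{t:aging} follows. \qed

\end{document}
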